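\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\title{On Nonlocal Equations With Arbitrary Weights\\ And Minimizers Of Triebel--Lizorkin Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a De Giorgi--Nash--Moser theory for the weighted nonlocal energy
\[
\int w(x)\,g_u(x)^q\,dx,\qquad g_u(x)=\Big(\int |u(x)-u(y)|^qK(x,y)\,dy\Big)^{1/q},
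\]
where $q\in(1,\infty)$, $s\in(0,1)$, the measurable kernel $K$ is comparable to $|x-y|^{-N-sq}$, and the weight $w\ge0$ is arbitrary. Local boundedness and the weak Harnack estimate hold with constants independent of $w$. Solutions are continuous at a point $z$ for every such kernel if and only if $\int w(y)|y-z|^{-N-sq}\,dy=\infty$. We deduce that minimizers of the Triebel--Lizorkin energy $\int g_u^p\,dx$ are H\"older continuous for every $p>0$. The same holds for its variable exponent and double phase versions, with measurable coefficients and no gap condition. The proof is a De Giorgi iteration which alternates between the weighted measure and Lebesgue measure.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Problem}
Fix open sets $E\subset D\subset\R^N$ and numbers $s\in(0,1)$, $q\in(1,\infty)$, and put $\sigma=sq$. Let $K$ be a measurable function on $D\times D$, not necessarily symmetric, with
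\begin{equation}\label{eq:K}
\lambda|x-y|^{-N-\sigma}\le K(x,y)\le\Lambda|x-y|^{-N-\sigma},\qquad 0<\lambda\le\Lambda .
\end{equation}
The length of the nonlocal gradient of $u:D\to\R$ is
\[
g_u(x)=\Big(\int_D|u(x)-u(y)|^qK(x,y)\,dy\Big)^{1/q}.
\]
We answer two questions about energies in which $g_u$ takes the place of $|\nabla u|$.

The first asks for which weights $w\ge0$ the minimizers of $\int_Dw\,g_u^q\,dx$ are continuous. With $J(t)=|t|^{q-2}t$ and a source $h\in L^\infty_{\rm loc}(E)$, the associated equation is
\begin{equation}\label{eq:main}
{\rm P.V.}\int_DJ\big(u(x)-u(y)\big)\,k(x,y)\,dy=h(x)\quad\text{in }E,\qquad k(x,y)=w(x)K(x,y)+w(y)K(y,x).
\end{equation}
Our only assumption on the measurable function $w\ge 0$ is
\begin{equation}\label{eq:w}
0<\int_D\frac{w(y)}{(1+|y|)^{N+\sigma}}\,dy<\infty ,
\end{equation}
which says that $w$ is nontrivial and that smooth compactly supported functions have finite energy.

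The second asks whether minimizers of $\int_Dg_u^p\,dx$ are continuous when $p\ne q$. For $D=\R^N$ and $s>N(1/p-1/q)$, $p\ge1$, this is the energy of the Triebel--Lizorkin space $F^s_{p,q}$, and for $q=2$, $p>1$ that of the Bessel potential space \cite{St,Tri}. More generally we consider
\[
\cF(u)=\int_DF\big(x,g_u(x)\big)\,dx .
\]
Here $F\ge0$ is measurable in $x$ and $C^1$ in $t>0$, with $F(x,0)=0$, $F(x,\infty)=\infty$ and
\begin{equation}\label{eq:F}
F(x,1)\ge c_0>0,\qquad p_1F(x,t)\le t\,\partial_tF(x,t)\le p_2F(x,t)
\end{equation}
for some $0<p_1\le p_2<\infty$. A minimizer of $\cF$ solves \eqref{eq:main} with $w=\partial_tF(x,g_u)g_u^{1-q}$. No doubling or Muckenhoupt property of this weight is known in advance, so the second question leads to the first.

\subsection{Context}
When $p=q$ the energy $\int g_u^p$ is a Gagliardo seminorm and its regularity theory is well understood. When $p\neq q$, the factor $g_u^{p-q}$ in the equation depends, even on the set $\{u>\ell\}$, on the values of $u$ below $\ell$. Testing therefore does not produce the inequalities that define a fractional De Giorgi class. We know of no earlier continuity result for these minimizers outside the range $sp>N$ of the Sobolev embedding, and of no regularity theory for \eqref{eq:main} with general weights.

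\subsubsection{Local Case}
Solutions of ${\rm div}(w\nabla u)=0$ are H\"older continuous if $w$ is an $A_2$ weight \cite{FKS}. They are locally bounded if $w$ and $1/w$ are sufficiently integrable \cite{Tru,BS}. De Giorgi \cite{DG} raised the problem of finding the optimal conditions for continuity. Zhong \cite{Zho} found discontinuous solutions for scalar weights which narrowly fail to be exponentially integrable, and Guerra \cite{Gue} recently showed that for matrix coefficients exponential integrability is not enough either. Minimizers of variable exponent and double phase integrals can also be discontinuous \cite{Zhi,FMM}. Energies $\int\Gamma(u)^{p/2}$ built from the carr\'e du champ $\Gamma$ of a strongly local Dirichlet form are studied in \cite{HKM,Kuw}. The case $q=2$ of our second question is their counterpart for jump forms.

\subsubsection{Nonlocal Case}
For $w\equiv1$, H\"older and Harnack estimates are proved in \cite{Kas,DKP14,DKP16,Coz}. The work closest to ours is that of Behn, Diening, Ok and Rolfes \cite{BDOR}, extended by Biswas and Garain \cite{BG}. They treat kernels comparable to $w(x)w(y)\,w(B_{x,y})^{-1}|x-y|^{-sq}$, where $B_{x,y}$ is the ball with diameter $[x,y]$ and $w$ is a Muckenhoupt weight. Their constants depend on the Muckenhoupt constant and are stable as $s\to1$. Our constants do not depend on the weight at all, but they are not stable as $s\to1$. The two models are different, so neither theory contains the other. Forms of the type $\int w\,g_u^2$ appear in the study of fractional Poincar\'e inequalities \cite{MRS,WW}.

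The functionals $\int F(g_u)$ with $q=2$ were proposed for image processing by Gilboa and Osher \cite{GO}; see \cite{LS} for their local limits. For $p=q=1$, Novaga and Onoue \cite{NO} showed that planar denoised images inherit H\"older regularity from sufficiently regular data. The Bessel potential norm defined by the Riesz gradient leads to a different equation, treated with constant coefficients in \cite{SSS}. The regularity results for double phase and variable exponent energies of Gagliardo type \cite{BOS,Ok} restrict the exponents or require continuous coefficients.

Our proof uses the term of the nonlocal energy estimate which couples $\{u>\ell\}$ with $\{u<\ell\}$. This term was exploited by Caffarelli, Chan and Vasseur \cite{CCV} and by Cozzi \cite{Coz}. Prasad \cite{Pra} used it to get an expansion of positivity with power-like constants, and from that a weak Harnack estimate without logarithmic estimates or coverings. The new point here is that the two summands of $k$ give two such terms, which improve one another. One bounds the Lebesgue measure of a level set by its weighted measure. The other turns small Lebesgue measure into a gain for the weighted measure. Together they replace the weighted Sobolev inequality. In the oscillation estimate we choose radii adapted to the kernel, as in \cite{KM}; see also \cite{JKW}.

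\subsection{Notation and Definition}

\subsubsection{Notation}
\begin{itemize}
\item $B_r(z)$ is the open ball, $B_r=B_r(0)$ and $u_\pm=\max\{\pm u,0\}$. Suprema, infima and oscillations are essential ones.
\item A constant is \emph{universal} if it is determined by $N,s,q,\lambda,\Lambda$. In particular it does not depend on $w$ or $D$. The letters $c,C$ denote positive universal constants unless we say otherwise.
\item $d\mu=w\,dx$. For $z\in D$ and $r\ge0$ we set
\[
T(z,r)=\int_D\frac{w(y)}{(r+|y-z|)^{N+\sigma}}\,dy .
\]
By \eqref{eq:w}, $0<T(z,r)<\infty$ for $r>0$.
\item For $r>0$ we define two measures on $D$,
\[
d\nu_{z,r}=\frac{1}{T(z,r)}\,\frac{w(y)\,dy}{(r+|y-z|)^{N+\sigma}},\qquad dm_{z,r}=\frac{r^\sigma\,dy}{(r+|y-z|)^{N+\sigma}},
\]
and put $\pi_{z,r}=\nu_{z,r}+m_{z,r}$. Thus $\nu_{z,r}(D)=1$ and $\pi_{z,r}(D)\le C$.
\item For $f\ge0$ we write
\[
\cM_{z,r}(f)=\Big(\int_Df^{q-1}d\nu_{z,r}\Big)^{\frac1{q-1}},\qquad
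\cN_{z,r}(f)=\Big(\int_Df^{q-1}d\pi_{z,r}\Big)^{\frac1{q-1}} .
\]
The source is measured by $H_{z,r}=\big(\|h\|_{L^\infty(B_{2r}(z))}/T(z,r)\big)^{1/(q-1)}$.
\end{itemize}

\subsubsection{Function spaces}
Let $X(E)$ be the set of measurable $u:D\to\R$ such that, for every open $U\Subset E$,
\[
\int_D\frac{|u|^{q-1}(1+w)}{(1+|y|)^{N+\sigma}}\,dy+\int_U|u|^q(1+w)\,dx+\iint_{U\times U}|u(x)-u(y)|^qk\,dx\,dy<\infty .
\]
By a \emph{test function for $u$} we mean a product $\phi=\eta\,\psi(u)$, where $\eta\ge0$ is Lipschitz with compact support in $E$ and $\psi:\R\to[0,\infty)$ is Lipschitz. For such $\phi$ we set
\[
\cE(u,\phi)=\frac12\iint_{D\times D}J\big(u(x)-u(y)\big)\big(\phi(x)-\phi(y)\big)k(x,y)\,dx\,dy .
\]
This integral converges absolutely if $u\in X(E)$. Away from the diagonal this follows from the integrability of $u$. Near the diagonal it follows from H\"older's inequality and
\[
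|\phi(x)-\phi(y)|\le C_\phi|u(x)-u(y)|+C_\phi\big(1+\min\{|u(x)|,|u(y)|\}\big)|x-y| .
\]

\subsubsection{Definition of weak solution and minimizer}
\begin{definition}
A function $u\in X(E)$ is a \emph{subsolution} of \eqref{eq:main} if $\cE(u,\phi)\le\int h\phi\,dx$ for all test functions $\phi$ for $u$. It is a \emph{supersolution} if the reverse inequality holds, and a \emph{solution} if it is both.
\end{definition}

\begin{definition}
A measurable $u:D\to\R$ is a \emph{minimizer of $\cF$ in $E$ with source $h$} if $\cF(u)<\infty$ and $\cF(u)\le\cF(u+\phi)-\int h\phi\,dx$ for all $\phi\in L^q(D)$ with compact support in $E$.
\end{definition}

\subsection{Main Theorems}
Throughout, \eqref{eq:K} holds and $h\in L^\infty_{\rm loc}(E)$. In the first two theorems $w$ is any weight satisfying \eqref{eq:w}.

\begin{theorem}\label{thm:A}
Let $B_{2r}(z)\Subset E$. The following hold with a universal constant $C$.
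\begin{enumerate}
\item[(i)] If $u$ is a supersolution of \eqref{eq:main} and $u\ge0$ in $B_{2r}(z)$, then
\[
\cM_{z,r}(u_+)\le C\Big(\inf_{B_r(z)}u+\cN_{z,r}(u_-)+H_{z,r}\Big).
\]
\item[(ii)] If $u$ is a subsolution, then $\sup_{B_r(z)}u\le C\big(\cN_{z,r}(u_+)+H_{z,r}\big)$.
\item[(iii)] If $u$ is a solution with $h=0$, $u\ge0$ in $D$, and $\mu(B_r(z))>0$, then
\[
\sup_{B_r(z)}u\le C\,\Theta^{\frac2{q-1}}\inf_{B_r(z)}u,\qquad\text{where }\ \Theta=\frac{(2r)^{N+\sigma}T(z,r)}{\mu(B_r(z))}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item[(i)] There are universal constants $\alpha\in(0,1)$ and $C$ such that every solution of \eqref{eq:main} satisfies
\[
\osc_{B_r(z)}u\le C\Big(\frac{T(z,R)}{T(z,r)}\Big)^{\alpha}\big(\cN_{z,R}(|u|)+H_{z,R}\big)
\]
whenever $B_{2R}(z)\Subset E$ and $0<r\le R$. In particular $\osc_{B_r(z)}u\to0$ as $r\to0$ if
\begin{equation}\label{eq:crit}
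\int_D\frac{w(y)}{|y-z|^{N+sq}}\,dy=\infty .
\end{equation}
\item[(ii)] Suppose that \eqref{eq:crit} fails at $z\in D$ and that $\lambda<\Lambda$. Then there are a kernel satisfying \eqref{eq:K} and a bounded solution $u$ of \eqref{eq:main} with $h=0$, in a ball centred at $z$, such that $\lim_{r\to0}\osc_{B_r(z)}u>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:C}
Assume \eqref{eq:F}. Every minimizer of $\cF$ in $E$ with source $h$ has a representative which is locally H\"older continuous in $E$ with exponent $\alpha s\min\{p_1,q\}$, where $\alpha$ is as in Theorem~\ref{thm:B}.
\end{theorem}

\begin{remark}
If $w\ge1$, then $T(z,r)\ge cr^{-\sigma}$, so solutions are H\"older continuous with a universal exponent, however large $w$ is. For $w=|x|^\gamma$ on $D=B_1$, with $\gamma>-N$, condition \eqref{eq:crit} holds at the origin exactly when $\gamma\le sq$. If $E=D=\R^N$ and $h=0$, we may let $R\to\infty$ in Theorem~\ref{thm:B}. Since $T(z,R)\to0$, bounded entire solutions are constant for every weight.
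\end{remark}

\begin{remark}
Theorem~\ref{thm:C} covers $F=t^p$ for all $p>0$ and $F=t^{p(x)}$ for any measurable $p(\cdot)$ with values in $[p_1,p_2]$. It also covers $F=t^{p_1}+a(x)t^{p_2}$ for any measurable $a\ge0$ and any $p_1\le p_2$. The H\"older exponent does not depend on the minimizer, but we do not track how the H\"older norm does.
\end{remark}

\begin{remark}
Let $D$ be bounded, $q=2$ and $f\in L^\infty(D)$. Let $u$ minimize the Gilboa--Osher functional $\int_Dg_u\,dx+\frac12\int_D(u-f)^2dx$. Truncation gives $|u|\le\|f\|_\infty$. By convexity, $u$ is a minimizer of $\int g_u$ in $D$ with source $f-u$. Hence, for kernels satisfying \eqref{eq:K}, $u$ is locally H\"older continuous for every bounded datum $f$. The restriction $q>1$ in Theorem~\ref{thm:C} is necessary: for $p=q=1$ the coarea formula shows that characteristic functions of sets of least fractional perimeter are minimizers.
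\end{remark}

\section{Auxiliary Results}

\subsection{Technical Lemmas}
From now on $\kappa=N+q$. Cutoff functions will be raised to the power $\kappa$, which is large enough to cancel the singularity of the kernel.

\begin{lemma}\label{lem:alg}
For $a\ge b\ge0$ and $\xi,\zeta\in[0,1]$,
\[
(a-b)^{q-1}(\xi^\kappa a-\zeta^\kappa b)\ge\tfrac12\xi^\kappa(a-b)^q-Cb^q|\zeta-\xi|^q\chi_{\{\xi<\zeta\le2\xi\}}-a^{q-1}b\,\zeta^\kappa\chi_{\{\zeta>2\xi\}} .
\]
\end{lemma}

\begin{proof}
The left side equals $\xi^\kappa(a-b)^q-(a-b)^{q-1}b(\zeta^\kappa-\xi^\kappa)$. This settles the cases $\zeta\le\xi$ and $\zeta>2\xi$. If $\xi<\zeta\le2\xi$, then $\kappa\ge q$ gives
\[
\zeta^\kappa-\xi^\kappa\le\kappa(2\xi)^{\kappa-1}(\zeta-\xi)\le C\xi^{\kappa(q-1)/q}(\zeta-\xi),
\]
and we conclude by Young's inequality.
\end{proof}

We also use the following case of \cite[Lemma 6.1]{Giu}.

\begin{lemma}\label{lem:iter}
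Let $f:[1,2]\to[0,\infty)$ be bounded, and let $A\ge0$, $\gamma>0$. If $f(t)\le\frac12f(t')+A(t'-t)^{-\gamma}$ for all $1\le t<t'\le2$, then $f(1)\le C(\gamma)A$.
\end{lemma}

\subsection{Small Sets}
The next lemma is a localized form of an inequality of Savin and Valdinoci \cite{SV}.

\begin{lemma}\label{lem:small}
Let $B$ be a ball, $0<Z\le|B|/2$, and let $G\subset B$ be measurable with $|G|\le Z$. Then
\[
\int_{B\setminus G}|x-y|^{-N-\sigma}dy\ge cZ^{-\sigma/N}\qquad\text{for all }x\in B .
\]
\end{lemma}

\begin{proof}
Contracting $B$ towards $x$, we get a ball $B'\subset B$ with $x\in B'$ and $|B'|=2Z$. Then $|B'\setminus G|\ge Z$, and $|x-y|\le CZ^{1/N}$ for $y\in B'$.
\end{proof}

\section{Preliminary Estimates}

\subsection{Scaling}
Let $B_{2r}(z)\Subset E$. Compose all functions with $x\mapsto z+rx$, multiply $K$ by $r^{N+\sigma}$, divide $w$ by $r^\sigma T(z,r)$ and divide $h$ by $T(z,r)$. This preserves \eqref{eq:K}, the equation and the quantities $\cM$, $\cN$, $H_{z,r}$ and $\Theta$. It brings us to the \emph{normalized setting}
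\[
z=0,\qquad r=1,\qquad T(0,1)=1,\qquad B_2\Subset E .
\]
There we drop the subscripts and write $h_\infty=\|h\|_{L^\infty(B_2)}$. Note that $dm=(1+|y|)^{-N-\sigma}dy$, $d\nu=w\,dm$ and $\mu(B_2)\le3^{N+\sigma}$.

If $u$ is a subsolution, $a>0$ and $b\in\R$, then $au+b$ is a subsolution with source $a^{q-1}h$. If $u$ is a supersolution, then $-u$ is a subsolution with source $-h$.

\subsection{Energy Estimates}
The usual Caccioppoli inequality would contain an error in which $w(y)$ multiplies $(u(x)-\ell)_+^q$ through a singular kernel. Such a term cannot be controlled for a general weight, and the following version avoids it.

\begin{proposition}\label{prop:energy}
In the normalized setting, let $u$ be a subsolution, $\ell\in\R$ and $v=(u-\ell)_+$. Let $1<\rho<\rho'\le2$, and let $0\le\eta\le1$ vanish outside $B_\rho$ and have Lipschitz constant at most $L$, where $L\ge1$. Put
\[
I=\iint_{\{u(x)>u(y)\}}\eta^\kappa(x)\big(u(x)-u(y)\big)^{q-1}\big(v(x)-v(y)\big)k\,dx\,dy .
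\]
Then
\begin{equation}\label{eq:energy}
\begin{split}
I\le{}&CL^\kappa\Big[\int_{B_{\rho'}}v^q\,d\mu+\int_{B_{\rho'}}v\,d\mu\int_Dv^{q-1}dm\Big]\\
&+C\Big[h_\infty+\int_{D\setminus B_{\rho'}}\frac{v^{q-1}(x)}{(|x|-\rho)^{N+\sigma}}\,d\mu(x)\Big]\int\eta^\kappa v\,dx .
\end{split}
\end{equation}
Moreover
\begin{align}
I&\ge c\int\eta^\kappa v\,dx\int_D(\ell-u)_+^{q-1}d\nu+c\int\eta^\kappa v\,d\mu\int_D(\ell-u)_+^{q-1}dm,\label{eq:low1}\\
I&\ge\lambda\int\eta^\kappa(x)v^q(x)\int_{\{u\le\ell\}}\frac{dy}{|x-y|^{N+\sigma}}\,d\mu(x).\label{eq:low2}
\end{align}
\end{proposition}

\begin{proof}
Test with $\phi=\eta^\kappa v$. Since $k$ is symmetric,
\[
\iint_{\{u(x)>u(y)\}}\big(u(x)-u(y)\big)^{q-1}\big(\phi(x)-\phi(y)\big)k\,dx\,dy\le h_\infty\int\phi\,dx .
\]
Where $v(y)=0$, the integrand is that of $I$. Where $v(y)>0$ we have $u(x)-u(y)=v(x)-v(y)$, and we apply Lemma~\ref{lem:alg} with $a=v(x)$, $b=v(y)$, $\xi=\eta(x)$, $\zeta=\eta(y)$. This gives $I\le C(I_1+I_2)+2h_\infty\int\phi\,dx$, where
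\begin{align*}
I_1&=L^q\iint_{B_\rho\times B_\rho}\min\{v(x),v(y)\}^q\,\frac{w(x)+w(y)}{|x-y|^{N+\sigma-q}}\,dx\,dy,\\
I_2&=\iint_{\{v(x)\ge v(y),\ \eta(y)>2\eta(x)\}}v^{q-1}(x)v(y)\eta^\kappa(y)\,\frac{w(x)+w(y)}{|x-y|^{N+\sigma}}\,dx\,dy .
\end{align*}
In $I_1$ we bound the minimum by the value of $v$ at the point where the weight is evaluated. As $\sigma<q$, we get $I_1\le CL^q\int_{B_\rho}v^qd\mu$.

On the domain of $I_2$ we have $y\in B_\rho$ and $\eta(y)\le2(\eta(y)-\eta(x))\le2L|x-y|$. Hence
\begin{equation}\label{eq:cancel}
\frac{\eta^\kappa(y)}{|x-y|^{N+\sigma}}\le\frac{CL^\kappa}{(1+|x|)^{N+\sigma}} .
\end{equation}
Indeed, for $|x|\le4$ we use $\eta^\kappa\le\eta^{N+\sigma}$, and for $|x|>4$ we use $|x-y|\ge|x|/2$. By \eqref{eq:cancel}, the part of $I_2$ containing $w(y)$ is at most $CL^\kappa\int_{B_\rho}v\,d\mu\int_Dv^{q-1}dm$. Now consider the part containing $w(x)$. For $x\in B_{\rho'}$ we use \eqref{eq:cancel} and $v(y)\le v(x)$, which gives at most $CL^\kappa\int_{B_{\rho'}}v^qd\mu$. For $x\notin B_{\rho'}$ we use $|x-y|\ge|x|-\rho$, which gives the last term of \eqref{eq:energy}.

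For the lower bounds, restrict $I$ to the pairs with $u(x)>\ell\ge u(y)$. There $v(y)=0$, and $u(x)-u(y)$ is at least as large as each of $\ell-u(y)$ and $v(x)$. This gives \eqref{eq:low2}. It also gives \eqref{eq:low1}, because $|x-y|\le2(1+|y|)$ for $x\in B_2$.
\end{proof}

\subsection{Tail Estimates}
The function $T(z,\cdot)$ is continuous and strictly decreasing on $(0,\infty)$, and it tends to $T(z,0)$ as $r\to0$. For $0<r\le R$, the definition gives
\begin{equation}\label{eq:T}
\mu(B_r(z))\le(2r)^{N+\sigma}T(z,r),\qquad\Big(\frac rR\Big)^{N+\sigma}\le\frac{T(z,R)}{T(z,r)}\le1 .
\end{equation}
If $|y-z|\ge R$, then $R+|y-z|\le2(r+|y-z|)$. Together with \eqref{eq:T}, this yields
\begin{equation}\label{eq:tail}
\pi_{z,r}\le2^{N+\sigma}\Big(\frac{T(z,R)}{T(z,r)}\Big)^{\beta}\pi_{z,R}\quad\text{on }D\setminus B_R(z),\qquad\beta=\frac\sigma{N+\sigma}.
\end{equation}
Finally, let $z\in B_2$ and $\rho\le1$. Then $\frac\rho3(1+|y|)\le\rho+|y-z|\le3(1+|y|)$, so in the normalized setting
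\begin{equation}\label{eq:centre}
T(z,\rho)\ge c,\qquad\pi_{z,\rho}\le C\rho^{-N-\sigma}\pi .
\end{equation}

\section{Expansion of Positivity}
This section proves that a supersolution with a large weighted mean is pointwise large.

\begin{proposition}\label{prop:exp}
There is a universal $C_*$ with the following property. Let $u$ be a supersolution with $u\ge0$ in $B_{2r}(z)\Subset E$, and let $\xi>0$. If
\[
\cN_{z,r}(u_-)+H_{z,r}\le\xi\qquad\text{and}\qquad\cM_{z,r}(u_+)\ge C_*\xi,
\]
then $u\ge\xi$ a.e.\ in $B_r(z)$.
\end{proposition}

\subsection{De Giorgi Lemma}

\begin{lemma}\label{lem:DG}
For every $A\ge1$ there is $\varepsilon>0$, depending only on $A$ and universal quantities, with the following property. In the normalized setting, let $u$ be a subsolution with $S:=\int_Du_-^{q-1}d\nu>0$. If
\begin{equation}\label{eq:hyp}
\int_Du_+^{q-1}dm\le A\qquad\text{and}\qquad\int_{B_2}u_+^q\,d\mu+\int_Du_+^{q-1}d\nu+h_\infty\le\varepsilon S,
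\end{equation}
then $u\le1$ a.e.\ in $B_1$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $A$. For $j\ge0$ put
\[
\ell_j=1-2^{-j},\qquad r_j=1+2^{-j},\qquad\tilde r_j=\tfrac12(r_j+r_{j+1}),\qquad v_j=(u-\ell_j)_+,
\]
\[
Y_j=\frac1S\int_{B_{r_j}}v_j^q\,d\mu,\qquad Z_j=\big|B_{r_j}\cap\{u>\ell_{j+1}\}\big| .
\]
Since $v_j\ge2^{-j-1}$ on $\{v_{j+1}>0\}$, we have
\begin{equation}\label{eq:cheb}
v_{j+1}\le2^{(j+1)(q-1)}v_j^q,\qquad v_{j+1}^{q-1}\le2^{j+1}v_j^q .
\end{equation}
Let $b=2^{\kappa+q}$ and define $\theta$ by $b(2b\theta)^{\sigma/N}=1$, so that $2b\theta<1$. We take $\varepsilon=\delta\theta$, with $\delta>0$ to be chosen, and prove by induction that
\begin{equation}\label{eq:ind}
Y_j\le\delta\theta^j .
\end{equation}
This holds for $j=0,1$, because $Y_1\le Y_0\le\varepsilon$.

\emph{Step 1: the energy.} Suppose that \eqref{eq:ind} holds for the indices $0,\dots,j$. Apply Proposition~\ref{prop:energy} with $\ell=\ell_{j+1}$, $\rho=\tilde r_j$, $\rho'=r_j$, $L=2^{j+2}$ and a cutoff $\eta$ equal to $1$ on $B_{r_{j+1}}$. Call the resulting integral $I^{(j)}$. By \eqref{eq:hyp} and \eqref{eq:cheb}, the first line of \eqref{eq:energy} is at most $Cb^jSY_j$.

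The bracket in the second line is small uniformly in $j$. For $|x|\ge2$ we have $|x|-\tilde r_j\ge(1+|x|)/12$. On the annulus $r_{i+1}\le|x|<r_i$, with $0\le i<j$, we have $|x|-\tilde r_j\ge2^{-i-3}$ and $v_{j+1}^{q-1}\le v_{i+1}^{q-1}\le2^{i+1}v_i^q$. So the bracket is at most
\[
C\varepsilon S+CS\sum_{0\le i<j}b^iY_i\le C\delta S ,
\]
where we used $b\theta<1/2$. On the other hand $(\ell_{j+1}-u)_+\ge u_-$, so \eqref{eq:low1} gives
\begin{equation}\label{eq:source}
I^{(j)}\ge cS\int\eta^\kappa v_{j+1}\,dx .
\end{equation}
For small $\delta$ the second line of \eqref{eq:energy}, which is finite, can therefore be absorbed. We obtain
\begin{equation}\label{eq:Ij}
I^{(j)}\le Cb^jSY_j .
\end{equation}

\emph{Step 2: Lebesgue measure.} We have $v_{j+1}>2^{-j-2}$ on $\{u>\ell_{j+2}\}$. Under the assumption of Step 1, \eqref{eq:source} and \eqref{eq:Ij} thus give
\begin{equation}\label{eq:Z}
Z_{j+1}\le C(2b)^jY_j\le C_1\delta(2b\theta)^j .
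\end{equation}

\emph{Step 3: the weighted measure.} Let $j\ge1$ and suppose that \eqref{eq:ind} holds up to $j$. By \eqref{eq:Z} for the index $j-1$, we have $Z_j\le Z:=C_1\delta(2b\theta)^{j-1}$. If $\delta$ is small, then $Z\le|B_1|/2$. Lemma~\ref{lem:small} in the ball $B_{r_j}$ and \eqref{eq:low2} now give $I^{(j)}\ge cZ^{-\sigma/N}SY_{j+1}$. By \eqref{eq:Ij} and the choice of $\theta$,
\[
Y_{j+1}\le Cb^jZ^{\sigma/N}Y_j=Cb\,(C_1\delta)^{\sigma/N}\,Y_j\le\theta Y_j ,
\]
provided $\delta$ is small. None of the conditions on $\delta$ depends on $j$, so the induction is complete.

It follows that \eqref{eq:Z} holds for all $j$. Hence $|B_1\cap\{u>1\}|\le\lim_jZ_j=0$.
\end{proof}

\subsection{Proof of expansion of positivity}
We work in the normalized setting. The function $\tilde u=2-u/\xi$ is a subsolution whose source is bounded by $1$ in $B_2$. We have $\tilde u_+\le2$ in $B_2$ and $\tilde u_+\le2+u_-/\xi$ in $D$. Hence the left sides of both inequalities in \eqref{eq:hyp}, written for $\tilde u$, are bounded by a universal constant $A\ge1$. Let $\varepsilon$ be the corresponding number in Lemma~\ref{lem:DG}. Since $u_+/\xi\le2+\tilde u_-$,
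\[
C_*^{q-1}\le2^{q-1}\Big(2^{q-1}+\int_D\tilde u_-^{q-1}d\nu\Big).
\]
For a large universal $C_*$, the last integral is at least $A/\varepsilon$. Lemma~\ref{lem:DG} then gives $\tilde u\le1$, that is $u\ge\xi$, a.e.\ in $B_1$. \qed

\section{Harnack Estimates}
We now prove the three parts of Theorem~\ref{thm:A}, working in the normalized setting.

\subsection{Proof of Weak Harnack}
Take any $\xi>\inf_{B_1}u+\cN(u_-)+H$. The conclusion of Proposition~\ref{prop:exp} is false for this $\xi$, so $\cM(u_+)<C_*\xi$. This proves (i). \qed

\subsection{Proof of Local Boundedness}
Let $u$ be a subsolution. For a large constant $C_2\geq1$, take any
\[
\xi>C_2\Big[\Big(\int_{B_2}u_+^qd\mu\Big)^{1/q}+\cN(u_+)+H\Big]
\]
and put $\tilde u=u/\xi-1$. By Chebyshev's inequality, $\nu(\{u>\xi/2\})\le(2/C_2)^{q-1}\le1/2$. Hence $\int\tilde u_-^{q-1}d\nu\ge2^{-q}$. Since $\tilde u_+\le u_+/\xi$, the function $\tilde u$ satisfies \eqref{eq:hyp} with $A=1$ if $C_2$ is a large universal constant. Thus $\sup_{B_1}u\le2\xi$. In particular, subsolutions are locally bounded above in $E$.

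Next we use $\int_{B_2}u_+^qd\mu\le C\,\cM(u_+)^{q-1}\sup_{B_2}u_+$ and Young's inequality. After scaling, we find for every ball $B_{2\rho}(z)\Subset E$ that
\[
\sup_{B_\rho(z)}u_+\le\frac12\sup_{B_{2\rho}(z)}u_++C\big(\cN_{z,\rho}(u_+)+H_{z,\rho}\big).
\]
Given $1\le t<t'\le2$, apply this with $z\in B_t$ and $\rho=(t'-t)/2$. By \eqref{eq:centre},
\[
\sup_{B_t}u_+\le\frac12\sup_{B_{t'}}u_++C(t'-t)^{-\frac{N+\sigma}{q-1}}\big(\cN(u_+)+H\big).
\]
Lemma~\ref{lem:iter} gives (ii). \qed

\subsection{Proof of Harnack}
Here $\mu(B_1)=2^{N+\sigma}/\Theta$, and $\Theta\ge1$ by \eqref{eq:T}. Let $\xi>\inf_{B_1}u$. By (i), $\int u^{q-1}d\nu\le C\xi^{q-1}$. Define $\ell>0$ by $\ell^{q-1}=C_3\Theta\xi^{q-1}$. For a large universal $C_3$, Chebyshev's inequality gives $\mu(B_1\cap\{u>\ell/2\})\le\mu(B_1)/2$. So $v=(\ell-u)_+$ satisfies $\int_{B_1}v\,d\mu\ge c\ell/\Theta$.

Apply Proposition~\ref{prop:energy} to $-u$ at the level $-\ell$, with $\rho=3/2$, $\rho'=2$, $L=2$ and $\eta=1$ on $B_1$. As $0\le v\le\ell$ in $D$, we get $I\le C\ell^q$. The second term of \eqref{eq:low1} then gives $\int(u-\ell)_+^{q-1}dm\le C\Theta\ell^{q-1}$. Therefore $\cN(u)^{q-1}\le C\Theta^2\xi^{q-1}$, and (iii) follows from (ii). \qed

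\section{Continuity Criterion}

\subsection{Decay of Oscillation}
We prove Theorem~\ref{thm:B}(i), and omit the centre $z$ from the notation. By Theorem~\ref{thm:A}(ii) for $\pm u$, there is a universal $C_4\ge1$ such that
\[
|u|\le\omega_0/2\quad\text{a.e.\ in }B_R,\qquad\text{where }\ \omega_0=C_4\big(\cN_R(|u|)+H_R\big).
\]
We may assume $\omega_0>0$. Let $M\ge\max\{2^{N+\sigma},2^{q/\beta}\}$ and $\tau\in(1/2,1)$ be constants to be fixed. For each $j\ge0$ with $M^jT(R)<T(0)$, define $r_j>0$ by
\[
T(r_j)=M^jT(R).
\]
Then $r_0=R$, and $2r_{j+1}\le r_j$ by \eqref{eq:T}. We construct nested closed intervals $\mathcal I_j$ of length $\omega_j=\tau^j\omega_0$ such that $u\in\mathcal I_j$ a.e.\ in $B_{r_j}$. We start with $\mathcal I_0=[-\omega_0/2,\omega_0/2]$.

Suppose that $\mathcal I_j=[a,a+\omega_j]$ has been found and that $r=r_{j+1}$ is defined. Let $e={\rm dist}(u,\mathcal I_j)$. Then $e=0$ in $B_{r_j}$, and $e\le|u|+\omega_0$ in $D$. For $1\le i\le j$ we have $e\le\omega_{i-1}\le2^{j+1-i}\omega_j$ in $B_{r_{i-1}}\setminus B_{r_i}$. By \eqref{eq:tail},
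\[
\pi_r\le CM^{-\beta(j+1-i)}\pi_{r_i}\quad\text{on }D\setminus B_{r_i},\qquad0\le i\le j .
\]
We sum over these annuli and over $D\setminus B_R$, using $\cN_R(|u|)\le\omega_0\le2^j\omega_j$ on the last region. This gives
\[
\cN_r(e)^{q-1}\le C\omega_j^{q-1}\sum_{n\ge1}\big(2^{q-1}M^{-\beta}\big)^n\le CM^{-\beta}\omega_j^{q-1}.
\]
Also $H_r^{q-1}\le M^{-j-1}\omega_0^{q-1}\le M^{-1}\omega_j^{q-1}$.

At least one of the functions $u-a$ and $a+\omega_j-u$ is $\ge\omega_j/2$ on a set of $\nu_r$-measure at least $1/2$. Call it $\hat u$. It is a solution with source $\pm h$, it is nonnegative in $B_{2r}$, and $\hat u_-\le e$. Theorem~\ref{thm:A}(i) gives
\[
c\,\omega_j\le\inf_{B_r}\hat u+CM^{-\frac\beta{q-1}}\omega_j .
\]
The constants here do not depend on $M$ or $\tau$. Fixing a large universal $M$, we get $\inf_{B_r}\hat u\ge c_1\omega_j$ with a universal $c_1\in(0,1/2)$. We set $\tau=1-c_1$, and obtain $\mathcal I_{j+1}$ by removing a piece of length $c_1\omega_j$ from the appropriate end of $\mathcal I_j$.

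Now let $0<r\le R$ be arbitrary, and choose $j$ with $M^j\le T(r)/T(R)<M^{j+1}$. Then $r_j$ is defined and $r\le r_j$. Define $\alpha\in(0,1)$ by $\tau=M^{-\alpha}$. Then
\[
\osc_{B_r}u\le\tau^j\omega_0\le2\Big(\frac{T(R)}{T(r)}\Big)^\alpha\omega_0 .
\]
Finally, \eqref{eq:crit} says that $T(r)\to\infty$ as $r\to0$. \qed

\subsection{Energy on Small Balls}

\begin{lemma}\label{lem:morrey}
Let $u$ be a solution of \eqref{eq:main} and let $\mathcal K\subset E$ be compact. There are $R,C_u>0$, depending on $u$, $\mathcal K$ and the equation, such that
\[
\iint_{B_r(z)\times B_r(z)}|u(x)-u(y)|^qk\,dx\,dy\le C_u\,r^NT(z,r)\qquad\text{for }z\in\mathcal K,\ 0<r\le R .
\]
\end{lemma}

\begin{proof}
Choose $R$ so that the $2R$-neighbourhood of $\mathcal K$ is compactly contained in $E$. By Theorem~\ref{thm:A}(ii), $|u|\le M_0$ there for some $M_0$. By \eqref{eq:T} and \eqref{eq:tail}, $\cN_{z,r}(|u|)+H_{z,r}$ is bounded uniformly for $z\in\mathcal K$ and $r\le R$.

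Pass to the normalized setting for $B_r(z)$. Apply \eqref{eq:energy} with $\ell=-M_0$, $\rho=3/2$, $\rho'=2$, $L=2$ and $\eta=1$ on $B_1$. The right side is bounded independently of $z$ and $r$. Since $v=u+M_0$ in $B_1$, the energy of $u$ on $B_1\times B_1$ is at most $2I$. Undoing the scaling multiplies the energy by $r^NT(z,r)$.
\end{proof}

\subsection{A Discontinuous Solution}
We prove Theorem~\ref{thm:B}(ii). Assume that $z=0$ and $T(0,0)<\infty$, so that $d\nu_0=w(y)|y|^{-N-\sigma}dy$ is a finite measure on $D$. Choose $R$ so small that $B_{2R}\Subset D$ and $\mu(D\setminus B_{2R})>0$. Pick disjoint bounded measurable sets $P_+,P_-\subset D\setminus B_{2R}$ of positive $\mu$-measure. Put $B^\pm=B_R\cap\{\pm x_1>0\}$.

Let $K(x,y)=a(x,y)|x-y|^{-N-\sigma}$, where $a=\Lambda$ on $B^+\times P_+$, on $B^-\times P_-$ and on their reflections in the diagonal, and $a=\lambda$ elsewhere. Let $u_0=\chi_{P_+}-\chi_{P_-}$. Among the functions equal to $u_0$ outside $B_R$, minimize
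\[
\iint_{(D\times D)\setminus(D\setminus B_R)^2}|u(x)-u(y)|^qk\,dx\,dy .
\]
This functional is finite at $u_0$, and truncation at $\pm1$ does not increase it. It is convex, and lower semicontinuous on $L^q(B_R)$ by Fatou's lemma. So it has a minimizer $u$ with $|u|\le1$, and $u$ solves \eqref{eq:main} in $B_R$ with $h=0$.

Suppose that $\osc_{B_r}u\to0$. Then $\|u-t_0\|_{L^\infty(B_r)}\to0$ for some $t_0\in[-1,1]$. Let $\phi$ be Lipschitz, supported in $B_1$ and odd in $x_1$, with $\int_{\{x_1>0\}}\phi\,dx=1$. Put $\phi_r=\phi(\cdot/r)$. For small $r$, both $(\phi_r)_+$ and $(\phi_r)_-$ are test functions, so $\cE(u,\phi_r)=0$. We compute the limit of $r^{-N}\cE(u,\phi_r)$ in another way, using that
\[
r^{-\sigma}\mu(B_{2r})\le Cr^N\nu_0(B_{2r})=o(r^N).
\]

By H\"older's inequality and Lemma~\ref{lem:morrey}, the contribution of $B_{2r}\times B_{2r}$ to $\cE(u,\phi_r)$ is bounded by a constant times
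\[
\big(r^NT(0,0)\big)^{\frac{q-1}q}\big(r^{-\sigma}\mu(B_{2r})\big)^{\frac1q}=o(r^N).
\]
The rest of $\cE(u,\phi_r)$ is
\[
\int_{B_r}\int_{D\setminus B_{2r}}\phi_r(x)\,J\big(u(x)-u(y)\big)\,a(x,y)\,\frac{w(x)+w(y)}{|x-y|^{N+\sigma}}\,dy\,dx .
\]
The part with $w(x)$ is $O(r^{-\sigma}\mu(B_r))=o(r^N)$. In the part with $w(y)$ we substitute $x=r\hat x$. Since $|x-y|\ge|y|/2$ and $\nu_0$ is finite, dominated convergence applies. For $x\in B^\pm$ we have $a(x,y)=\lambda+(\Lambda-\lambda)\chi_{P_\pm}(y)$, and the constant $\lambda$ contributes nothing to the limit because $\int\phi\,dx=0$. Therefore
\[
0=\lim_{r\to0}r^{-N}\cE(u,\phi_r)=-(\Lambda-\lambda)\Big[(1-t_0)^{q-1}\nu_0(P_+)+(1+t_0)^{q-1}\nu_0(P_-)\Big].
\]
The right side is negative, which is a contradiction. \qed

\section{Triebel--Lizorkin Minimizers}
We prove Theorem~\ref{thm:C}. Let $u$ be a minimizer, which we may assume is not a.e.\ constant. In this section constants may depend on $u$, $F$, $h$ and the sets and test functions involved, but not on $x$, $z$ or $r$.

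\subsection{The Weight}
Choose a bounded set $G\subset D$ of positive measure on which $u$ is bounded and not a.e.\ constant. Then $\int_G|t-u|^qdy\ge c(1+|t|)^q$ for all $t\in\R$. By \eqref{eq:K},
\begin{equation}\label{eq:glow}
g_u(x)^q\ge c\,\frac{(1+|u(x)|)^q}{(1+|x|)^{N+\sigma}}\qquad\text{in }D .
\end{equation}
Since $\cF(u)<\infty$, we have $0<g_u<\infty$ a.e. Define
\[
w(x)=\partial_tF\big(x,g_u(x)\big)\,g_u(x)^{1-q}.
\]
By \eqref{eq:F}, $w>0$ a.e.\ and
\begin{equation}\label{eq:wF}
p_1F(x,g_u)\le w\,g_u^q\le p_2F(x,g_u).
\end{equation}
Thus $\iint_{D\times D}|u(x)-u(y)|^qk\,dx\,dy=2\int_Dw\,g_u^q\,dx<\infty$. Moreover
\begin{equation}\label{eq:utail}
\int_D\frac{(1+|u|)^q(1+w)}{(1+|y|)^{N+\sigma}}\,dy<\infty .
\end{equation}
The part containing $w$ is finite by \eqref{eq:glow} and \eqref{eq:wF}. The other part is finite because $g_u$ is finite at some point. Hence $w$ satisfies \eqref{eq:w} and $u\in X(E)$.

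\subsection{The Equation}
Let $\phi=\eta\psi(u)$ be a test function. We have $g_\eta(x)^q\le C(1+|x|)^{-N-\sigma}$, so \eqref{eq:glow} gives
\[
g_\phi\le Cg_u+C(1+|u|)g_\eta\le Cg_u .
\]
For small $|\epsilon|$ it follows that $\frac12g_u\le g_{u+\epsilon\phi}\le2g_u$ in $D$. For a.e.\ $x$ the map $\epsilon\mapsto g_{u+\epsilon\phi}(x)$ is then differentiable, with derivative bounded by $g_\phi(x)$. By \eqref{eq:F}, $|\partial_\epsilon F(x,g_{u+\epsilon\phi})|\le CF(x,g_u)$, so we may differentiate under the integral sign. Minimality yields
\[
\int h\phi\,dx=\int_Dw(x)\int_DJ\big(u(x)-u(y)\big)\big(\phi(x)-\phi(y)\big)K(x,y)\,dy\,dx=\cE(u,\phi).
\]
Hence $u$ is a solution of \eqref{eq:main}. By Theorem~\ref{thm:A}(ii), it is locally bounded in $E$.

\subsection{Proof of H\"older Continuity}
It remains to show that $T(z,r)$ grows like a power of $1/r$. Let $p=\min\{p_1,q\}$. Fix a compact set $\mathcal K\subset E$ and an open set $U$ with $\mathcal K\subset U\Subset E$. By \eqref{eq:glow}, $g_u$ is bounded away from zero in $U$. By \eqref{eq:F}, $F(x,t)\ge c_0\min\{t^{p_1},t^{p_2}\}$. So $F(x,g_u)\ge cg_u^p$ in $U$, and \eqref{eq:wF} gives
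\begin{equation}\label{eq:wlow}
w\ge c\,g_u^{p-q}\qquad\text{a.e.\ in }U .
\end{equation}

Let $z\in\mathcal K$ and let $r$ be small. Since $u$ is bounded in $U$ and \eqref{eq:utail} holds,
\[
\int_{D\setminus B_{2r}(z)}|u(x)-u(y)|^qK(x,y)\,dy\le Cr^{-\sigma}\qquad\text{for a.e.\ }x\in B_r(z).
\]
Combining this with \eqref{eq:wlow}, Lemma~\ref{lem:morrey} and \eqref{eq:T}, we find
\[
\int_{B_r(z)}g_u^p\,dx\le C\int_{B_r(z)}w\,g_u^q\,dx\le Cr^NT(z,2r)+Cr^{-\sigma}\mu(B_r(z))\le Cr^NT(z,r).
\]
Thus $g_u^p\le CT(z,r)$ on a subset of $B_r(z)$ with at least half its measure. Since $p\le q$, \eqref{eq:wlow} gives $w\ge cT(z,r)^{1-q/p}$ on that set. By \eqref{eq:T},
\[
T(z,r)\ge(2r)^{-N-\sigma}\mu(B_r(z))\ge cr^{-sq}\,T(z,r)^{1-q/p},
\]
which means that $T(z,r)\ge cr^{-sp}$.

For a fixed small $R$, the quantities $T(z,R)$, $\cN_{z,R}(|u|)$ and $H_{z,R}$ are bounded on $\mathcal K$. Theorem~\ref{thm:B}(i) now gives $\osc_{B_r(z)}u\le Cr^{\alpha sp}$ for all $z\in\mathcal K$ and all small $r$. As $\mathcal K$ is arbitrary, Theorem~\ref{thm:C} follows. \qed

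\begin{remark}
For $q=2$, Theorem~\ref{thm:C} also holds for maps $u:D\to\R^d$. In that case $g_u^2=\sum_ig_{u^i}^2$. Varying one component at a time shows that all the $u^i$ solve \eqref{eq:main} with the same weight $w$. In the last step one sums Lemma~\ref{lem:morrey} over the components.
\end{remark}

\end{document}
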